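# Two gates suffice: the metric limits of planar graphs, surfaces and minor-closed classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elek and Tardos determined all limits of finite trees under sampling of distances. We determine all such limits for every proper minor-closed class that is closed under subdividing edges and attaching leaves. This includes planar graphs, graphs on a fixed surface, graphs of bounded treewidth and $K_h$-minor-free graphs. A limit is a separable length space with a random point attached to it at no more than $s$ places, its *gates*. The optimal $s$ is the least integer such that the class omits some $K_{s+1,t}$. It is one for trees and two for every surface.

The main tool is a finite theorem with polynomial bounds. For any $k$ terminals in an edge-weighted planar graph there are $(k/\varepsilon)^{O(1)}$ points such that every vertex reaches all terminals, with stretch $1+\varepsilon$, through just two of them. We also show that excluding fat minors yields the same limits as excluding minors, and we answer a question of Filtser, Le, Mählmann, Pilipczuk and Pilipczuk.

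## 1. Introduction

### 1.1 Background

Let $X$ be a separable metric space with a Borel probability measure. Its *sampling laws* $\tau_r(X)$ are the laws of the distance matrices of $r$ independent random points. A sequence of spaces *converges* if each $\tau_r$ converges weakly to a probability law. For a finite connected graph $G$ and $c>0$, let $cG$ be its vertex set with the uniform measure and $c$ times the graph distance.

Gromov [G] introduced this convergence and observed that the limit need not come from a metric measure space. Elek [El] constructed an abstract compactification in which distances are random variables. It does not describe which limits arise from a given geometry.

Elek and Tardos [ET] solved that problem for trees, and Janson [J] stated their results for arbitrary scale factors. The limits of trees are the *long dendrons*: real trees $T$ with a probability measure on $T\times[0,\infty)$, where samples $(u,a)$ and $(v,b)$ are at distance $a+d(u,v)+b$. To my knowledge, no such description was known for planar graphs, or even for graphs of treewidth two.

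### 1.2 The limit theorem

We regard a connected graph with edge lengths as a geodesic space whose edges are intervals. A *$\delta$-fat model* of a finite simple graph $H$ in a metric space consists of nonempty connected sets $B_v$ and $B_e$, one for each vertex and edge. The sets $B_v$ and $B_e$ must meet when $v\in e$, and every other pair must be at distance at least $\delta$ (see [GP]). Then $H$ is a *$\delta$-fat minor* of the space. It is a *minor* if this holds for some $\delta>0$.

Call a nonempty class $\mathcal C$ of finite graphs *admissible* if it omits some graph and is closed under taking minors, subdividing edges and attaching leaves. Every proper minor-closed class lies in an admissible class. Let $s(\mathcal C)$ be the least $s$ such that $K_{s+1,t}\notin\mathcal C$ for some $t$.

| Admissible class | $s(\mathcal C)$ |
|---|---|
| forests | $1$ |
| planar graphs, or graphs on a fixed closed surface | $2$ |
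| treewidth at most $k$, for $k\ge1$ | $k$ |
| $K_h$-minor-free graphs, for $h\ge3$ | $h-2$ |

Let $Y$ be a complete separable length space. A *Katětov function* is a map $f:Y\to[0,\infty)$ with
$$|f(p)-f(q)|\le d(p,q)\le f(p)+f(q).$$
It records the distances to $Y$ from one extra point. Let $K(Y)$ consist of the Katětov functions for which some finite $Z\subseteq Y$ satisfies
$$f(p)=\min_{a\in Z}\bigl(f(a)+d(a,p)\bigr)\qquad(p\in Y).$$
There is a unique minimal such $Z$. It consists of the points $a$ for which no $b\ne a$ has $f(a)=f(b)+d(b,a)$. We call these points the *gates* of $f$.

The space $K(Y)$ is separable in the supremum metric. The kernel
$$\kappa(f,g)=\inf_{p\in Y}\bigl(f(p)+g(p)\bigr)=\min_{a,b}\bigl(f(a)+d(a,b)+g(b)\bigr),$$
where $a$ and $b$ range over the gates of $f$ and $g$, is continuous.

Given $f_1,\dots,f_n\in K(Y)$, form a length space $Y[f_1,\dots,f_n]$ as follows. For each $i$, add a point $v_i$ and join it to each gate $a$ of $f_i$ by a new segment, a *leg*, of length $f_i(a)$. If $f_i(a)=0$, then $f_i=d(a,\cdot)$ and we put $v_i=a$. The metric of $Y$ is unchanged, $d(v_i,p)=f_i(p)$ for $p\in Y$, and $d(v_i,v_j)=\kappa(f_i,f_j)$ for $i\ne j$.

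**Definition.** A *gated space* is a pair $(Y,\nu)$, where $\nu$ is a Borel probability measure on $K(Y)$. Its sampling laws are those of the matrices with zero diagonal and off-diagonal entries $\kappa(f_i,f_j)$, for independent $f_i\sim\nu$. It is a *$\mathcal C$-dendron* if all minors of $Y[f_1,\dots,f_n]$ belong to $\mathcal C$ whenever $f_1,\dots,f_n\in\operatorname{supp}\nu$, repetitions allowed.

For forests, $Y$ is a real tree and each function in the support has the form $a+d(u,\cdot)$. Up to deleting branches of measure zero, these are the long dendrons.

**Theorem 1 (limits).** *Let $\mathcal C$ be admissible. For a sequence of probability laws $\tau=(\tau_r)$, the following are equivalent.*

*(a) $\tau$ is the limit of a sequence $c_nG_n$ with $G_n\in\mathcal C$.*

*(b) $\tau$ is the limit of separable geodesic probability spaces $(X_n,\mu_n)$ such that, for each $H\notin\mathcal C$ and $\delta>0$, only finitely many $X_n$ have $H$ as a $\delta$-fat minor.*

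*(c) $\tau$ is the sequence of sampling laws of a $\mathcal C$-dendron.*

Condition (b) covers arbitrary Riemannian metrics on a fixed closed connected surface, with no curvature assumption (see Lemma 7).

It also bears on the fat minor conjecture [GP], which asserted that graphs excluding $H$ as a fat minor are quasi-isometric to $H$-minor-free graphs. That conjecture is false [DHIM], even in a weak form [AD]. Theorem 1 shows that sampling cannot detect the failure. If $H$ has minimum degree at least three, $G_n$ has no $K_n$-fat $H$ minor and $c_nK_n\to0$, then every limit of $c_nG_n$ is a limit of $H$-minor-free graphs.

The pair $(Y,\nu)$ is not unique: $K_{1,n}$ and $K_{2,n}$ have the same limit. To obtain a complete invariant, give $\operatorname{supp}\nu$ the pseudometric
$$\Delta(f,g)=\sup_{h\in\operatorname{supp}\nu}|\kappa(f,h)-\kappa(g,h)|\le\|f-g\|_\infty .$$
The *reduced form* is the completion of the metric quotient, together with the image of $\nu$ and the continuous extension of $\kappa$.

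**Theorem 2 (number of gates and uniqueness).**

*(a) In a $\mathcal C$-dendron, every function in the support has at most $s(\mathcal C)$ gates. Some limit of graphs in $\mathcal C$ cannot be represented by any gated space in which almost every function has fewer than $s(\mathcal C)$ gates.*

*(b) Two gated spaces have the same sampling laws if and only if some isometry between their reduced forms preserves the measure and the kernel.*

### 1.3 The finite theorems

Write
$$e_x(z,p)=d(x,z)+d(z,p)-d(x,p)\ge0$$
for the *detour* incurred by travelling from $x$ to $p$ through $z$.

**Theorem 3 (gates).** *For every $s\ge1$ there is $c=c(s)$ with the following property. Let $t\ge1$, $k\ge2$ and $0<\varepsilon\le1/2$. Let $P$ be a nonempty set of at most $k$ terminals in a geodesic space $X$.*

*(a) If $X$ has no $K_{s+1,t}$ minor, there is $S\subseteq X$ with $|S|\le t(k/\varepsilon)^c$ such that every $x\in X$ has a set $Z_x\subseteq S$ of at most $s$ points satisfying*
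$$\min_{z\in Z_x}e_x(z,p)\le\varepsilon\, d(x,p)\qquad\text{for all }p\in P.$$

*(b) Suppose instead that $P\subseteq A\subseteq X$, $\operatorname{diam}A\le D$, and $X$ has no $D(\varepsilon/k)^c$-fat $K_{s+1,t}$ minor. Then the same holds for every $x\in A$, with right-hand side $\varepsilon D$.*

In a graph whose terminals are vertices, the gates of vertices can be taken to be vertices, at the cost of doubling $|S|$. Indeed, replace $z$ by the last vertex on a shortest path from $x$ to $z$. In an unweighted graph of diameter $D$, taking $\varepsilon<1/D$ then gives exact shortest paths.

The number $s$ is optimal. In $K_{s,n}$, let $P$ be the side of size $s$ and let $x$ lie in the other side. If two terminals share a gate $z$ of $x$, then $d(x,z)\le\varepsilon$. So using $s-1$ gates forces $|S|\ge n$.

The closest earlier results are the following.

- The portal constructions of Thorup [T] and Abraham–Gavoille [AG] use $O(1/\varepsilon)$ portals per vertex on each separator path.
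- The closure lemma of Drange et al. [D+], for unweighted graphs, gives a number of attachment points that depends on the radius.
- The flatness theorems [ADK, BP, F+] find hubs for a Ramsey-type subset of the points. In the metric versions [BP, F+], the bound on the number of hubs grows with the accuracy.

Theorem 3 applies to every point, and its number of gates is optimal and independent of the accuracy.

For the second finite theorem, fix $\alpha,\delta>0$ and let $N(S)$ be the closed $5\delta$-neighbourhood of $S$. Say that $S$ *blocks* a pair of points if every path of length at most $\alpha$ between them meets $N(S)$.

**Theorem 4 (blocking).** *Let $X$ be a length space with no $\delta$-fat $H$ minor, where $H$ has no isolated vertices. Put $m=|V(H)|+3|E(H)|$ and $\Lambda=1+\alpha/\delta$.*

*(a) Let $\mu$ be a finitely supported probability measure on $X$ and let $0<\varepsilon\le1/2$. There is $S$ with $|S|\le2m^5\Lambda^2(2/\varepsilon)^{m+1}$ such that, for every $w\in X$,*
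$$\mu\{x: S\text{ does not block }(w,x)\}\le\varepsilon .$$

*(b) Every finite $A\subseteq X$ with $|A|\ge n(nm^4\Lambda)^{(\Lambda+2)^m}$ contains $n$ points all of whose pairs of distinct points are blocked by one set of at most $m\Lambda$ points.*

Filtser, Le, Mählmann, Pilipczuk and Pilipczuk [F+, Theorem 1.2] proved a statement of type (b), which they call drill-flatness, with balls of radius $25\sqrt{\alpha\delta}$. They asked whether the radius can be independent of $\alpha$, or even a universal multiple of $\delta$. Part (b) answers this with radius $5\delta$. Like their proof, ours needs only the exclusion of shallow models: the sets in our models have intrinsic radius at most $\alpha$.

Together, Theorems 3 and 4 give a finite form of the limit theorem.

**Corollary 5.** *For all $s,t$ there is $c$ such that the following holds for $0<\varepsilon\le1/2$. Let $X$ be a geodesic space with no $\varepsilon^c$-fat $K_{s+1,t}$ minor. Let $\mu$ be a finitely supported probability measure on a set $A\subseteq X$ of diameter at most $1$. There are $S\subseteq X$ with $|S|\le\varepsilon^{-c}$ and sets $Z_x\subseteq S$ of size at most $s$ such that, for every $x\in A$,*
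$$\mu\Bigl\{y:\min_{a\in Z_x,\,b\in Z_y}\bigl(d(x,a)+d(a,b)+d(b,y)\bigr)>d(x,y)+\varepsilon\Bigr\}\le\varepsilon .$$

## 2. Minors of length spaces

**Lemma 6.** *Suppose $H$ is a $\delta$-fat minor of $W$. There is a finite $T\subseteq W$ with the following property. If $T$ maps into a length space $W'$ with all distances changed by less than $\delta/10$, then $H$ has a $\delta/2$-fat model in $W'$ whose sets are finite unions of paths.*

*Proof.* Choose a point in each $B_v$, and a point in each $B_v\cap B_e$ with $v\in e$. Each set of the model is connected, so its chosen points can be linked inside it by finite chains with steps shorter than $\delta/10$. Let $T$ consist of all these points.

In $W'$, join the images of consecutive points by paths shorter than $\delta/5$. Every point of such a path is within $\delta/10$ of an end. So sets that were $\delta$ apart are replaced by sets at least $7\delta/10$ apart. ∎

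In particular, every minor of a length space has a model with compact sets.

**Lemma 7.** *Let $T$ be a nonempty finite subset of a length space $W$, and let $\gamma>0$. Then $W$ contains an embedded finite connected graph $\Gamma$, with $T\subseteq V(\Gamma)$, whose intrinsic metric is within $\gamma$ of $d$ on $T$. Moreover, the minors of $W$ are exactly the minors of finite graphs embedded in $W$.*

*Proof.* Join each pair in $T$ by an arc whose length exceeds their distance by at most $\gamma'$. Every subarc has the same property. Start with the edgeless graph on $T$ and insert the arcs one at a time, so that every edge is a subarc of one of them.

To insert $\beta:[0,1]\to W$, call the vertices and closed edges of the current graph *cells*, and set $u=0$. While $u<1$, do the following.

- Let $u'\ge u$ be the first time at which $\beta$ lies in an unused cell, and choose such a cell $C$. This time exists because the vertex $\beta(1)$ is unused.
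- Let $u''$ be the last time at which $\beta$ lies in $C$. Make $\beta(u')$ and $\beta(u'')$ vertices, and add the edge $\beta[u,u']$ if $u'>u$.
- Declare $C$ used and set $u=u''$.

The arc never returns to a used cell, so the new edges meet the old graph only at their ends. Replacing each skipped part $\beta[u',u'']$ by a path inside its cell increases the length by at most $\gamma'$. Each insertion multiplies the number of cells by at most six. The total error is therefore at most $\gamma'$ times a function of $|T|$. Take $\gamma'$ small, and subdivide to make $\Gamma$ simple.

By Lemma 6, any minor of $W$ has a model made of finitely many paths in a suitable $\Gamma$. It is therefore a minor of a subdivision of $\Gamma$. Conversely, take an ordinary minor model in an embedded graph, and move the end thirds of its connecting edges into the adjacent branch sets. This gives a fat model, since disjoint compact sets are at positive distance. ∎

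**Lemma 8.** *If $H$ is a minor of $Y[f_1,\dots,f_n]$, then it is a minor of $Y[f_1',\dots,f_n']$ whenever each $f_i'\in K(Y)$ is sufficiently close to $f_i$.*

*Proof.* Consider $f=f_i$ with legs of positive length, and let $\|f-f'\|_\infty\le\gamma$. For a gate $a$ of $f$, choose a gate $a'$ of $f'$ with $f'(a)=f'(a')+d(a',a)$. Then choose a gate $b$ of $f$ with $f(a')=f(b)+d(b,a')$. We get
$$f(b)+d(b,a')+d(a',a)\le f(a)+2\gamma .$$
For small $\gamma$ this forces $b=a$, and hence $d(a,a')\le\gamma$. Thus distinct gates $a$ give distinct $a'$, and $|f(a)-f'(a')|\le2\gamma$.

Fix $Y$ pointwise. Map the point at position $u<f(a)$ on the leg from $v_i$ to $a$ to the point at position $\min\{u,f'(a')\}$ on the new leg to $a'$. The distance from the original point to $p\in Y$ is
$$\min\{u+f(p),\ f(a)-u+d(a,p)\},$$
and this changes by $O(\gamma)$. A path between two added points either visits $Y$ or stays within one added star, so all distances change by $O(\gamma)$. Now apply Lemma 6. ∎

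## 3. Proof of Theorem 3

We build $S$ greedily. If too many steps are needed, we find a $K_{s+1,t}$ minor in which the $s+1$ vertices of one side are additively weighted Voronoi cells. The connectedness of such cells is a standard tool in planar graph algorithms; see, for example, [C].

We first prove (b), scaling so that $D=1$. Fix a geodesic $[x,z]$ for each pair of points. Put
$$L=\lceil(2s+2)\ln k\rceil,\qquad \sigma_\ell=14^{\ell-L}\varepsilon\quad(0\le\ell\le L),\qquad \eta=\sigma_0^2/4 .$$
Then $\sigma_0\ge\varepsilon/(14k^{6s+6})$. By choosing $c$ large, we may assume that $X$ has no $\eta/2$-fat $K_{s+1,t}$ minor.

The *detour* from $x$ of a list $Z$ of points is $\max_{p\in P}\min_{z\in Z}e_x(z,p)$. Say that $S$ *serves* $x$ if some list of at most $s$ points of $S$ has detour at most $\varepsilon$. By the triangle inequality,
$$e_x(w,p)\text{ is nondecreasing as }w\text{ moves away from }x\text{ along a geodesic.}\tag{1}$$

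**Lemma 9.** *Suppose a finite set $S\supseteq P$ does not serve $x\in A$. There are $\sigma\in\{\sigma_0,\dots,\sigma_{L-1}\}$, terminals $p_0,\dots,p_s$, and points $z_0,\dots,z_s\in S$ within distance $1$ of $x$ such that:*

*(i) $e_x(z_j,p_j)\le2\sigma$, and $e_x(z_j,p_l)>14\sigma$ for $l\ne j$;*

*(ii) every $w\in[x,z_j]$ with $d(w,z_j)\ge\sigma$ has $d(w,S)>\eta$.*

*Proof.* We construct lists $Z_\ell$ of points of $S$ within distance $1$ of $x$, with detour at most $\sigma_\ell$. Start with $Z_0=P$. Every such list has more than $s$ entries, since $x$ is not served. Given $Z_\ell$ with $\ell<L$, put $\sigma=\sigma_\ell$ and perform two operations.

*Sliding.* While some entry $z$ has a point $w\in[x,z]$ with $d(w,z)\ge\sigma$ that is within $\eta$ of some $z'\in S$, replace $z$ by $z'$. This decreases $d(x,z)$ by at least $\sigma/2$. By (1), it increases each $e_x(z,p)$ by at most $2\eta$. Each entry slides at most $2/\sigma$ times. At the end the detour is at most $\sigma+4\eta/\sigma\le2\sigma$, and every entry satisfies (ii).

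*Pruning.* Split the list into groups of $s+1$ entries, with at most $s$ left over. Call an entry $z$ of a group *essential* if some $p\in P$ has $e_x(z,p)\le2\sigma$ and $e_x(z',p)>14\sigma$ for all other entries $z'$ of that group.

If some group consists of essential entries, it proves the lemma. Otherwise delete one inessential entry from each group. The resulting list $Z_{\ell+1}$ has detour at most $14\sigma=\sigma_{\ell+1}$, and its length is at most $(1-\frac1{2s+2})|Z_\ell|$.

If the lemma failed, $Z_L$ would have at most $k\exp(-L/(2s+2))\le1$ entries, a contradiction. ∎

Start with $S=P$. While some $x\in A$ is not served, apply Lemma 9 and add to $S$ an $\eta/2$-net of each geodesic $[x,z_j]$. This adds at most $3(s+1)/\eta$ points. The *type* of this step is
$$(\sigma,p_0,\dots,p_s,r_0,\dots,r_s),\qquad r_j=\sigma_0\lfloor d(x,p_j)/\sigma_0\rfloor .$$
There are at most $L(2k/\sigma_0)^{s+1}$ types. It suffices to show that no type occurs $t$ times. The process then stops with $|S|\le t(k/\varepsilon)^{O_s(1)}$.

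Suppose that $x_1,\dots,x_t$, in this order, give steps of the same type, with associated points $z_{ij}$. Define
$$g_j(w)=d(w,p_j)-r_j,\qquad h_j(w)=\min_{l\ne j}g_l(w)-g_j(w).$$
Each $h_j$ is $2$-Lipschitz and is nondecreasing along geodesics towards $p_j$. Also $h_j+h_l\le0$ for $j\ne l$. For each $i$,
$$g_l(w)-g_j(w)=e_{x_i}(w,p_l)-e_{x_i}(w,p_j)+\theta_{ijl},\qquad|\theta_{ijl}|<\sigma,$$
where $\theta_{ijl}$ does not depend on $w$.

On $[x_i,z_{ij}]$ we have $0\le e_{x_i}(w,p_j)\le2\sigma$. Together with (1) and Lemma 9(i), this gives three facts about that geodesic:

- $h_j(x_i)<\sigma$ and $h_j(z_{ij})>11\sigma$;
- $h_l\le3\sigma$ throughout, for every $l\ne j$;
- $h_j(w')\ge h_j(w)-2\sigma$ whenever $w'$ comes after $w$.

Let $u_{ij}$ and $v_{ij}$ be its first points at which $h_j$ equals $7\sigma$ and $9\sigma$, respectively. Using subsegments of these geodesics, define
$$U_i=\bigcup_j[x_i,u_{ij}],\qquad I_{ij}=[u_{ij},v_{ij}],\qquad V_j=\{w\in X:h_j(w)\ge9\sigma\}.$$
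All these sets are connected, since $V_j$ contains a geodesic from each of its points to $p_j$. The segment $I_{ij}$ meets $U_i$ and $V_j$. For $l\ne j$, the values of $h_j$ are as follows.

| Set | $V_j$ | $I_{ij}$ | $U_i$ | $I_{il}$ | $V_l$ |
|---|---|---|---|---|---|
| $h_j$ | $\ge9\sigma$ | $\ge5\sigma$ | $\le7\sigma$ | $\le3\sigma$ | $\le-9\sigma$ |

Thus $V_j$ is at distance at least $\sigma$ from $U_i$, $I_{il}$ and $V_l$. Also $I_{ij}$ is at distance at least $\sigma$ from $I_{il}$.

It remains to separate the sets belonging to two indices $i<i'$. Since $h_j(z_{i'j})>11\sigma$, we have $d(v_{i'j},z_{i'j})\ge\sigma$. By Lemma 9(ii), every point of $U_{i'}\cup\bigcup_jI_{i'j}$ is farther than $\eta$ from the set $S$ present when $x_{i'}$ was chosen. That set contains an $\eta/2$-net of every $[x_i,z_{ij}]$. So the sets belonging to $i$ and to $i'$ are at least $\eta/2$ apart.

We have found an $\eta/2$-fat model of $K_{s+1,t}$, a contradiction. This proves (b).

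**Proof of (a).** For each ordered pair of distinct terminals $p,q$, put $\ell=d(p,q)$ and let $A_{pq}$ be the closed ball of radius $5\ell/\varepsilon^2$ about $p$. Apply (b) to $A_{pq}$ and the terminals in it, with accuracy $\varepsilon^4/30$. The resulting detours are at most $\varepsilon^2\ell/3$. Let $S$ be the union of $P$ and the sets obtained.

Given $x$, let $p$ be a nearest terminal and put $r=d(x,p)$. Every terminal $q$ has $e_x(p,q)\le\min\{d(p,q),2r\}$. So $Z_x=\{p\}$ works unless some $q$ has $d(p,q)>\varepsilon r$ and $d(x,q)<2r/\varepsilon$.

In that case $\varepsilon r<\ell\le3r/\varepsilon$, so $x\in A_{pq}$. Take the gates of $x$ obtained for $A_{pq}$. For terminals in this ball, the detour is at most $\varepsilon^2\ell/3\le\varepsilon r$, as required. The gate $z$ used for $p$ has $d(x,z)\le2r$. A terminal $q'$ outside the ball has $d(x,q')\ge4r/\varepsilon$, so $e_x(z,q')\le4r\le\varepsilon\,d(x,q')$. Enlarging $c$ completes the proof. ∎

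## 4. Proofs of Theorem 4 and Corollary 5

Call a set *separated* if its points are pairwise more than $5\delta$ apart. A path of length at most $\alpha$ has a $\delta$-net of at most $\Lambda$ points. It passes within $2\delta$ of at most $\Lambda$ points of any separated set, because the corresponding points on the path are more than $\delta$ apart.

The next lemma turns a drawing in which disjoint edges are far apart into a minor by subdividing. This device is also used in [KL, BLPP].

**Lemma 10.** *Let $\rho$ be a finitely supported probability measure and let $w_1,\dots,w_m\in X$. For each $x\in\operatorname{supp}\rho$, let $\gamma_j(x)$ be a path of length at most $\alpha$ from $x$ to $w_j$. Suppose that, for $j<j'$, every point $z$ on any of the paths $\gamma_{j'}(\cdot)$ satisfies*
$$\rho\{x:d(z,\gamma_j(x))\le2\delta\}<\frac1{m^4\Lambda}.$$
*Then $H$ is a $\delta$-fat minor of $X$.*

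*Proof.* Sample $x_1,\dots,x_m$ independently from $\rho$. Fix $i\ne i'$ and $j<j'$, and condition on $x_{i'}$. Applying the hypothesis to a $\delta$-net of $\gamma_{j'}(x_{i'})$ shows that $\gamma_j(x_i)$ comes within $\delta$ of this path with probability less than $m^{-4}$.

By a union bound, there is a sample for which none of these events occurs. Its paths draw $K_{m,m}$ so that vertex-disjoint edges are at least $\delta$ apart.

Replace each edge of $H$ by a path of four edges. The result is bipartite and has $m$ vertices, so it is a subgraph of $K_{m,m}$. Let $B_v$ be the union of the drawn edges of this subgraph at $v$. Let $B_e$ be the union of the two middle edges replacing $e$. These sets form a $\delta$-fat model. ∎

**Proof of Theorem 4(a).** Put $\eta=(\varepsilon/2)^m/(m^4\Lambda)$ and start with $S=\emptyset$. Suppose that at step $j$ the conclusion fails for a point $w_j$. Let $A_j\subseteq\operatorname{supp}\mu$ be the set of $x$ for which $(w_j,x)$ is not blocked, so that $\mu(A_j)>\varepsilon$. For each $x\in A_j$, fix a path $\gamma_j(x)$ to $w_j$ of length at most $\alpha$ that avoids $N(S)$.

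Call $z$ *$j$-popular* if
$$\mu\{x\in A_j:d(z,\gamma_j(x))\le2\delta\}\ge\eta .$$
By double counting, a separated set of $j$-popular points has size at most $\Lambda/\eta$. Add a maximal such set to $S$. Paths chosen at later steps then contain no $j$-popular point.

Suppose that $M=\lceil2m/\varepsilon\rceil$ steps occur. A random point lies on average in at least $\varepsilon M\ge2m$ of the sets $A_j$. By convexity, some $m$ of these sets have an intersection of measure at least
$$\binom{\varepsilon M}{m}\Big/\binom Mm\ge(\varepsilon/2)^m .$$
Lemma 10, applied to $\mu$ conditioned on this intersection, gives a contradiction. So the process stops with $|S|\le M\Lambda/\eta\le2m^5\Lambda^2(2/\varepsilon)^{m+1}$. ∎

**Proof of Theorem 4(b).** We maintain a nonempty set $A'\subseteq A$, points $w_1,\dots,w_\ell$, separated sets $S_1,\dots,S_\ell$, and paths $\gamma_j(x)$ of length at most $\alpha$ from each $x\in A'$ to $w_j$. Each $\gamma_j(x)$ avoids $N(S_1\cup\dots\cup S_{j-1})$ and passes within $2\delta$ of every point of $S_j$. In particular, $|S_j|\le\Lambda$.

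Write $S=\bigcup_jS_j$. Start with $A'=A$ and $\ell=0$, and repeatedly make the first available move below.

1. Suppose that, for some $j$, a point $z\notin N(S_j)$ is within $2\delta$ of $\gamma_j(x)$ for at least $|A'|/(m^4\Lambda)$ points $x\in A'$. Restrict $A'$ to these points, add $z$ to $S_j$, and discard all indices greater than $j$.
2. Suppose that, for some $w$, at least $|A'|/n$ pairs $(w,x)$ with $x\in A'$ are not blocked by $S$. Restrict $A'$ to these points, and append $w_{\ell+1}=w$, the witnessing paths, and $S_{\ell+1}=\emptyset$.

When move 1 is unavailable, Lemma 10 for the uniform measure on $A'$ shows that $\ell<m$. So always $\ell\le m$ and $|S|\le m\Lambda$.

Each move increases the word $(|S_1|,\dots,|S_\ell|)$ in lexicographic order. There are therefore at most $(\Lambda+2)^m$ moves, and at the end $|A'|\ge n$.

Now every point forms an unblocked pair with fewer than $|A'|/n$ points of $A'$. Choose points of $A'$ greedily, each time discarding the chosen point and its unblocked partners. A point with any unblocked partner is its own unblocked partner, so each choice discards at most $|A'|/n$ points. We obtain $n$ points as required. ∎

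**Proof of Corollary 5.** Apply Theorem 4(a) with $\alpha=1$ and $\delta=\varepsilon/20$. We get a set $P$ of size $\varepsilon^{-O_{s,t}(1)}$ with the following property. For every $x\in A$ and all $y\in A$ outside a set of measure at most $\varepsilon$, some $p\in P$ has $e_x(p,y)\le\varepsilon/2$.

Discard the points of $P$ farther than $2$ from $A$, since they are never used. Apply Theorem 3(b) to $A\cup P$ with additive error $\varepsilon/4$. For $x,y,p$ as above, let $a\in Z_x$ and $b\in Z_y$ be the gates used for $p$. Then
$$d(x,a)+d(a,b)+d(b,y)\le d(x,p)+d(p,y)+\varepsilon/2\le d(x,y)+\varepsilon .\qquad∎$$

## 5. Proof of Theorem 1

### (a) implies (b)

Regard $c_nG_n$ as a metric graph with its measure on the vertices. By Lemma 7, its minors are minors of subdivisions of $G_n$. They therefore belong to $\mathcal C$.

### (c) implies (a)

Choose $f_1,f_2,\dots\in\operatorname{supp}\nu$ whose empirical measures converge weakly to $\nu$. Give $Y[f_1,\dots,f_n]$ the measure $\frac1n\sum_i\delta_{v_i}$. The kernel $\kappa$ is continuous, and $r$ random indices are distinct with probability $1-O(r^2/n)$. So these spaces converge to $(Y,\nu)$.

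By Lemma 7, the distances among the $v_i$ are approximated arbitrarily well in a graph $\Gamma$ embedded in $Y[f_1,\dots,f_n]$. This graph belongs to $\mathcal C$. Replace each edge of length $\ell$ by a path of $\lceil M\ell\rceil$ edges, and for each $i$ attach $M^2$ leaves to $v_i$. The resulting graphs belong to $\mathcal C$. Scaled by $1/M$, they converge as $M\to\infty$ to $\Gamma$ with the measure $\frac1n\sum_i\delta_{v_i}$.

Weak convergence is metrizable, so a diagonal argument proves (a).

### (b) implies (c)

Let $s=s(\mathcal C)$ and choose $t$ with $K_{s+1,t}\notin\mathcal C$. By weak approximation, we may assume that each $\mu_n$ has finite support.

The laws $\tau_2(X_n)$ are tight. So there are $R$ and points $o_n$ with $\mu_n(B(o_n,R))\ge1/2$. Then
$$\mu_n\{x:d(o_n,x)>R+R'\}\le2\mu_n^2\{(x,y):d(x,y)>R'\},$$
so the distances from $o_n$ are tight as well.

Fix a nonprincipal ultrafilter $\omega$, and let $X$ be the ultralimit of the pointed spaces $(X_n,o_n)$. It is a complete geodesic space, usually not separable. Following [ET], we use these standard facts about ultraproduct measures; see Sections 3–5 there, in particular Lemmas 4.1 and 4.2.

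- The ultraproduct of the $\mu_n$ induces a measure $\mu$ on $X$ for which every function $d(w,\cdot)$ is measurable. By tightness, it is a probability measure.
- The ultraproducts of the $\mu_n^r$ induce consistent extensions $\mu^{(r)}$ of the product measures $\mu^r$. Under $\mu^{(r)}$, the distance matrix is measurable and has law $\tau_r$.
- A $\mu^{(2)}$-measurable set whose sections are all $\mu$-null is null.

By Lemma 6, a $\delta$-fat minor of $X$ is a $\delta/2$-fat minor of $X_n$ for $\omega$-most $n$. Hence all minors of $X$ belong to $\mathcal C$.

**Step 1: countably many points account for almost all distances.** For $j\ge2$ and large $n$, apply Theorem 4(a) in $X_n$ with $H=K_{s+1,t}$, $\alpha=j$ and $\delta=\varepsilon=1/j$. The resulting sets have size bounded in terms of $j$. Their ultralimit points at finite distance from the base point form a finite set $S_j\subseteq X$.

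Fix $w\in X$, represented by $(w_n)$. Suppose that $d(w,x)<j$ and $e_w(z,x)>10/j$ for all $z\in S_j$. For every sequence $(x_n)$ representing $x$, the pair $(w_n,x_n)$ is then unblocked for $\omega$-most $n$. So these points $x$ have measure at most $1/j$. Letting $j\to\infty$ gives, for every $w\in X$,
$$\inf_{z\in\bigcup_jS_j}e_w(z,x)=0\qquad\text{for }\mu\text{-almost every }x.\tag{2}$$

**Step 2: the space $Y$.** Choose nonempty finite sets $P_2\subseteq P_3\subseteq\cdots$ in $X$ with $S_j\subseteq P_j$. We require $P_{j+1}$ to contain a midpoint of every pair in $P_j$, as well as the set given by Theorem 3(a) for the terminals $P_j$ and $\varepsilon=1/j$.

Let $Y$ be the closure of $\bigcup_jP_j$. It is complete, separable and has approximate midpoints, so it is a length space. For $x\in X$, let $f_x$ be the Katětov function $d(x,\cdot)|_Y$.

**Step 3: every $f_x$ lies in $K(Y)$ and has at most $s$ gates.** Write $f=f_x$. Ekeland's variational principle [Ek] applies because $f$ is continuous and bounded below on a complete space. It says that for each $p\in Y$ and $\lambda>0$ there is $a\in Y$ with
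$$f(a)+\lambda d(a,p)\le f(p),\qquad f(z)+\lambda d(z,a)\ge f(a)\quad\text{for all }z\in Y.\tag{3}$$
Call $a$ *stable* if the second condition holds for some $\lambda<1$. In that case
$$e_x(z,a)\ge(1-\lambda)\,d(z,a)\qquad(z\in Y).$$

Suppose that $a_0,\dots,a_s$ are distinct stable points, and take a common $\lambda<1$. Let $\gamma>0$. Approximating the $a_i$ by points of a late $P_j$, we find at most $s$ points of $Y$ through which $x$ reaches every $a_i$ with detour at most $\gamma$. Two of the $a_i$ use the same point, so they are within $2\gamma/(1-\lambda)$ of each other. This is impossible for small $\gamma$.

So the set $Z$ of stable points has at most $s$ elements. Letting $\lambda\uparrow1$ in (3) gives $\min_{a\in Z}(f(a)+d(a,p))\le f(p)$. The reverse inequality holds because $f$ is $1$-Lipschitz. This proves the claim.

**Step 4: the measure.** For each $g\in K(Y)$, the function $x\mapsto\|f_x-g\|_\infty$ is a countable supremum of measurable functions. Since $K(Y)$ is separable, the map $x\mapsto f_x$ is measurable. Let $\nu$ be the image of $\mu$ under this map. By (2), for every $w\in X$,
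$$d(w,x)=\kappa(f_w,f_x)\qquad\text{for }\mu\text{-almost every }x.\tag{4}$$
Both sides are $\mu^{(2)}$-measurable, so they agree $\mu^{(2)}$-almost everywhere. Thus $(Y,\nu)$ has sampling laws $\tau$.

**Step 5: the condition on minors.** Let $f_1,\dots,f_n\in\operatorname{supp}\nu$, and let $H$ be a minor of $Y[f_1,\dots,f_n]$. We show that $H$ is a minor of $X$.

A geodesic from $x$ to a gate $a$ of $f_x$ meets $Y$ only at $a$, by the definition of a gate. We can choose these geodesics so that their union $\Sigma_x$ is a finite tree. To do so, add them one at a time, rerouting each along the existing tree up to their last common point.

We claim that for every compact $F\subseteq X$ and almost every $x$,
$$(\Sigma_x\setminus Y)\cap F=\emptyset.\tag{5}$$
Indeed, by separability and continuity, almost every $x$ satisfies (4) for all $w\in F$. Suppose that such a $w$ lies outside $Y$ and on the geodesic from $x$ to a gate $a$. By (4), some gate $b$ has $d(x,w)=f_x(b)+d(b,w)$. Then
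$$f_x(a)=f_x(b)+d(b,w)+d(w,a).$$
Since $w\notin Y$, we have $b\ne a$. The equation also gives $f_x(a)\ge f_x(b)+d(b,a)$, contradicting that $a$ is a gate. This proves (5).

Every neighbourhood of $f_i$ has positive $\nu$-measure. By (5), we can therefore choose $x_1,\dots,x_n$ successively so that $f_{x_i}$ is as close to $f_i$ as we wish and the sets $\Sigma_{x_i}\setminus Y$ are pairwise disjoint. By Lemmas 8 and 6, we may assume that $H$ has a model with compact sets in $W=Y[f_{x_1},\dots,f_{x_n}]$.

Define a map
$$\pi:Y\cup\bigcup_i\Sigma_{x_i}\to W$$
as follows. It is the identity on $Y$. For each $x_i\notin Y$, it stretches a short end segment of $\Sigma_{x_i}$ at each gate onto the corresponding leg, and it collapses the rest of the tree to $v_i$.

This map is continuous and onto, its fibres are connected, and preimages of compact sets are compact. Hence preimages of compact connected sets are compact and connected. The preimages of the sets of the model have the same intersection pattern, and disjoint ones are at positive distance. So $H$ is a minor of $X$, and $H\in\mathcal C$.

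Thus $(Y,\nu)$ is a $\mathcal C$-dendron. ∎

## 6. Proof of Theorem 2

**(a)** Let $s=s(\mathcal C)$. If $f$ has at least $s+1$ gates, attaching $t$ copies of $f$ produces an embedded $K_{s+1,t}$. For large $t$ this graph is not in $\mathcal C$, which proves the upper bound.

The lower bound is trivial for $s=1$, so let $s\ge2$. Form $G_n\in\mathcal C$ from $K_{s,n}$ by attaching $n$ leaves to each vertex in the side of size $s$. These graphs converge without rescaling. Let $(Y,\nu)$ be any gated space representing their limit.

In the limit, all off-diagonal distances are at least $2$. By continuity, $\kappa\ge2$ on $(\operatorname{supp}\nu)^2$. Since $\kappa(f,f)=2\inf f$, every $f$ in the support satisfies $f\ge1$.

With positive probability, a sample $f,g_1,\dots,g_s$ has $\kappa(f,g_i)=2$ for all $i$ and $\kappa(g_i,g_j)=4$ for all $i\ne j$. Each $\kappa(f,g_i)$ equals $f(a)+g_i(a)$ for some gate $a$ of $f$. If $f$ had fewer than $s$ gates, two indices $i\ne j$ would use the same gate $a$, and
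$$4=\kappa(g_i,g_j)\le g_i(a)+g_j(a)=4-2f(a)\le2 .$$
This is a contradiction. So functions with at least $s$ gates have positive measure.

**(b)** Passing to the reduced form preserves the sampling laws, which proves one direction. For the other, we adapt Vershik's proof of Gromov's reconstruction theorem [G, V].

A reduced form is complete and separable, and its measure has full support. Take an i.i.d. sequence $(f_i)$ in one reduced form and an i.i.d. sequence $(f_i')$ in the other. If the sampling laws agree, we can couple these sequences so that almost surely
$$\kappa(f_i,f_j)=\kappa'(f_i',f_j')\qquad\text{for all }i\ne j.$$
Almost surely, the empirical measures of both sequences converge weakly to their laws. In particular, each sequence remains dense after finitely many terms are deleted. Therefore
$$\Delta(f_i,f_j)=\sup_{l\ne i,j}|\kappa(f_i,f_l)-\kappa(f_j,f_l)|=\Delta'(f_i',f_j').$$
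So $f_i\mapsto f_i'$ extends to an isometry between the reduced forms. It preserves the kernel, because the pairs $(f_i,f_j)$ with $i\ne j$ are dense. It maps empirical measures to empirical measures, so it preserves their limits. ∎
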